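# The condensation threshold of the chipping model on heterogeneous networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the chipping model, piles of particles perform coalescing random walks and shed single particles at a fixed rate. For a class of rapidly mixing reversible walks with invariant law $\pi$, we show that the stationary state condenses when the number of particles reaches the order $1/\sum_x\pi_x^2$, and not before. This proves a dichotomy predicted by Kwon, Lee and Kim. The critical density is positive and finite on Erdős–Rényi graphs and on scale-free configuration models with minimum degree three and exponent $\gamma>3$. It vanishes for $2<\gamma\le3$. The proof combines a comparison principle for a marked pile with intersection estimates and a third moment bound.

## 1 Introduction

The chipping model, or conserved-mass aggregation model, was introduced by Majumdar, Krishnamurthy and Barma [MKB98]. A configuration $\eta$ places $M$ particles on a finite set $V$ equipped with a Markov kernel $p$. At rate $1$ the whole pile at $x$ hops to a site chosen from $p(x,\cdot)$ and merges with the pile there. At rate $w>0$ a single particle chips off and makes such a jump alone. The generator is

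$$
\mathcal Lf(\eta)=\sum_{x,y}p(x,y)\Big[f\big(\eta+\eta(x)(e_y-e_x)\big)-f(\eta)+w\mathbf 1_{\eta(x)>0}\big(f(\eta+e_y-e_x)-f(\eta)\big)\Big].\tag{1.1}
$$

The model is a standard example of condensation out of equilibrium: at high density, one moving pile carries a positive fraction of the mass. No general formula for its stationary law is known. On periodic lattices, Rajesh and Majumdar [RM01] derived the critical density $\sqrt{1+w}-1$ from an identity for two-point functions, which relies on translation invariance.

Kwon, Lee and Kim [KLK06] simulated the model on random networks and on scale-free networks with degree exponent $\gamma$. On random networks and for $\gamma>3$ they found a transition between a fluid and a condensed phase. For $\gamma\le3$ they predicted that the fluid phase disappears, so that condensation occurs at every positive density. We are not aware of a proof of either statement.

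We prove both and locate the threshold in each regime. Under the assumptions of Section 2, the critical number of particles is of order

$$
\frac1\beta,\qquad \beta:=\sum_x\pi_x^2,\tag{1.2}
$$

where $\pi$ is the invariant law of $p$. For simple random walk on $n$ vertices, $1/\beta=n\langle d\rangle^2/\langle d^2\rangle$, where $d$ is the degree and the brackets average over vertices. In particular, for $\gamma\le3$ there is still a transition, but at a sublinear number of particles.

The heuristic is that a large pile loses particles at a rate of order one and captures each other particle at a rate of order $\beta$. The difficulty is that the speed of a particle depends on the size of its pile, so two particles are not independent even while they are apart. We deal with this by comparing with a system that is independent of one marked pile. The discrepancies are then controlled through intersections of paths, which do not depend on the speeds.

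Section 2 contains the assumptions and results. In Section 3 we estimate the gain and loss of a marked pile. Section 4 turns these estimates into bounds on the stationary law and applies them to random networks.

**Related work.** Most rigorous results on condensation concern systems with stationary product measures; see the survey [CG14]. Rafferty, Chleboun and Grosskinsky [RCG18] showed that, under a regularity assumption, homogeneous systems of that kind cannot be both monotone and condensing with finite critical density. They point out that the chipping model is monotone, and describe its transition as known on a heuristic level.

The link between condensation on networks and a capture problem for two walkers was proposed in [KLK06] and developed for weighted networks in [KYK08]. The scale (1.2) is familiar from voter models and coalescing walks on heterogeneous graphs [SR05, CEOR13]. We use two classical tools: the basic coupling with second class particles, as in [And82], and the control of random walk intersections by Green functions, as in [Law91]. Our only other inputs are the structure theorems for random graphs in [GMS03, BKW14], stated in Section 4.3.

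## 2 Preliminaries and statement of the main results

Let $|V|\ge2$, and let $p$ be irreducible and reversible with respect to $\pi$. Chipping moves connect all configurations with $M$ particles, so (1.1) has a unique stationary law $\nu_M$ on them. We write $\mathbb E_M$ for its expectation and $\eta^*:=\max_x\eta(x)$.

The matrix $A(x,y):=\sqrt{\pi_x/\pi_y}\,p(x,y)$ is symmetric. Let $G$ equal $(I-A)^{-1}$ on the orthogonal complement of $\sqrt\pi$, with $G\sqrt\pi=0$. Then $\|G\|$ is the inverse spectral gap. Set

$$
\pi^*:=\max_x\pi_x,\qquad L:=\log\frac1{\min_x\pi_x},\qquad \Theta:=\|G\|L .
$$

Note that $|V|\le e^L$ and $e^{-L}\le\beta\le\pi^*\le\sqrt\beta$.

**Assumption 2.1 (Averaged transience).** For a constant $\Gamma\ge1$, the matrix power $G^4$ satisfies

$$
\sum_x\Big(\pi_x+\frac{\pi_x^2}{\beta}\Big)G^4(x,x)\le\Gamma .
$$

**Assumption 2.2 (Rapid mixing).** We have $\pi^*\Theta^2\le\varepsilon$.

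**Example 2.3.** If the spectral gap is at least $\delta\in(0,1]$, then Assumption 2.1 holds with $\Gamma=2\delta^{-4}$. Assumption 2.2 then only requires $\pi^*L^2$ to be small.

**Theorem 2.4 (Summary of the main results).** For all $w>0$ and $\Gamma\ge1$ there are $\varepsilon,c,C>0$, depending only on $w$ and $\Gamma$, such that Assumptions 2.1 and 2.2 imply the following.

1. For every $M$, we have $\mathbb E_M[M-\eta^*]\le C/\beta$.
2. If $M\le c/\beta$, then $\mathbb E_M[\eta^*]\le C\Theta^2M^{3/4}$.
3. For every $M$, with $M_0:=\min\{M,\lfloor c/\beta\rfloor\}$, we have $\mathbb E_M[M-\eta^*]\ge M_0-C\Theta^2M_0^{3/4}$.

*Proof.* The three parts are Proposition 4.1, Proposition 4.3 and Corollary 4.4. ∎

We apply this to simple random walk on two families of graphs.

- **(ER)** The giant component of the Erdős–Rényi graph $G(n,\lambda/n)$, with $\lambda>1$ fixed.
- **(SF)** The configuration multigraph with deterministic degrees $d_i\ge3$ satisfying $d_i\asymp(n/i)^{1/(\gamma-1)}$ uniformly in $1\le i\le n$, where $\gamma>2$.

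Define

$$
M_n:=\begin{cases}
n&\text{for (ER), and for (SF) with }\gamma>3,\\
n/\log n&\text{for (SF) with }\gamma=3,\\
n^{2(\gamma-2)/(\gamma-1)}&\text{for (SF) with }2<\gamma<3 .
\end{cases}
$$

Let $\rho_c$ be the supremum of those $\rho\ge0$ for which $\eta^*/n\to0$ in probability when $M=\lfloor\rho n\rfloor$.

**Theorem 2.5.** Fix $w>0$ and one of these families. There are $c,C>0$ such that, with probability tending to one, the graph satisfies

$$
\mathbb E_M[\eta^*]\ge M-CM_n\quad\text{for all }M,\qquad
\mathbb E_M[\eta^*]\le C(\log n)^6M^{3/4}\quad\text{for all }M\le cM_n .
$$

Consequently $0<\rho_c<\infty$ for (ER), and for (SF) with $\gamma>3$. For (SF) with $\gamma\le3$ we have $\rho_c=0$, and $\eta^*/M\to1$ in probability at every positive density.

These results determine the order of the threshold. They do not identify its leading constant.

## 3 Comparison and capture estimates for a marked pile

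Replacing $p$ by $(I+p)/2$ halves the generator, leaves $\nu_M$ unchanged and doubles $G$. After adjusting $\Gamma$ and $\varepsilon$, we may therefore assume that the eigenvalues of $p$ lie in $[0,1]$. Then $\Theta\ge L$, and $G\le G^3\le G^4$ as symmetric matrices.

We fix the constants

$$
g:=\frac1{1+\Gamma},\qquad R:=\lceil8\Gamma/g\rceil,\qquad \kappa:=\frac{wg}{16}(2+w)^{-R},
$$

and the scales

$$
s:=100\,\Theta,\qquad \tau:=\max\{16(1+w),\,20w/\kappa\}\,s,\qquad k:=\lceil7(1+w)\tau\rceil .\tag{3.1}
$$

Until Section 4.3, constants in $\lesssim$ depend only on $w$ and $\Gamma$. Thus $s$, $\tau$ and $k$ are all of order $\Theta$. We choose $\varepsilon$ last. Taking it small makes $(k+1)^2\pi^*$ as small, and $L$ as large, as we need. Also $\Theta^2\le\varepsilon e^L$.

The spectral bound $|p^a(x,y)/\pi_y-1|\le e^{L-a/\|G\|}$ gives

$$
\tfrac12\pi_y\le p^a(x,y)\le2\pi_y\qquad\text{for all integers }a\ge s/2 .\tag{3.2}
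$$

The same bounds hold for the rate one continuous-time walk at times $t\ge s$.

### 3.1 Walkers and their intersections

We construct the dynamics from independent Poisson processes at each site $x$: *hop marks* at rate $1$ and *chip marks* at rate $w$. Each mark has an independent target with law $p(x,\cdot)$. When particles are labelled, a chip mark moves a uniformly chosen particle of the pile.

A *walker* is an adapted process that follows every hop mark at its current site, and some of the chip marks. Whether it follows a chip mark must be decided before the target is revealed. Labelled particles are walkers. Every mark that a walker follows counts as a *step*, even if the target is its current site. The sequence of its positions, indexed by steps, is its *skeleton*.

We use two facts, both valid from any stopping time onwards.

**(F1)** The number of steps in an interval of length $t\ge s$ lies in $[t/2,\,2(1+w)t]$, except with probability at most $e^{-10L}$. Indeed, it lies between Poisson variables with means $t$ and $(1+w)t$.

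**(F2)** As long as finitely many walkers use distinct marks, their skeletons can be realized as initial segments of independent $p$-chains, independent of the Poisson clocks. To see this, sample the chains in advance. Whenever one of the walkers is about to follow a mark, read the target from its chain. Given the past, this target has the correct law.

Let

$$
h(x,y):=\sum_{a,b=0}^k\sum_zp^a(x,z)p^b(y,z)
$$

be the expected number of intersections of two independent chains of length $k$.

**Lemma 3.1.** We have

$$
\sum_y\pi_yh(x,y)\le(k+1)^2\pi^*,\qquad \sum_{x,y}\pi_x\pi_yh(x,y)=(k+1)^2\beta,\qquad \sum_x\pi_x^2h(x,x)^2\lesssim\beta .
$$

*Proof.* The first two statements follow from the invariance of $\pi$.

For the third, let $\Pi:=\operatorname{diag}(\pi)$. Let $G_k$ equal $\sum_{a=0}^kA^a$ on the orthogonal complement of $\sqrt\pi$, with $G_k\sqrt\pi=0$. Then

$$
\sum_{a=0}^kp^a(x,z)=(k+1)\pi_z+\sqrt{\pi_z/\pi_x}\;G_k(x,z),
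$$

and hence

$$
h(x,x)\le2(k+1)^2\beta+2\pi_x^{-1}(G_k\Pi G_k)(x,x).
$$

The first term is at most $1$. For symmetric matrices, $\operatorname{tr}(UWUW)\le\operatorname{tr}(U^2W^2)$. Also $G_k^4\le G^4$, by comparing eigenvalues in a common eigenbasis. Therefore

$$
\sum_x(G_k\Pi G_k)(x,x)^2\le\operatorname{tr}(\Pi G_k^2\Pi G_k^2)\le\operatorname{tr}(\Pi^2G^4)\le\Gamma\beta .\qquad∎
$$

**Lemma 3.2 (Occupation times).** Every walker $Y$ satisfies, for every $x$,

$$
\int_s^\tau\mathbb P(Y_t=x)\,dt\lesssim\tau\pi_x,\qquad \int_{2s}^\tau\mathbb P(Y_t=x)\,dt\gtrsim\tau\pi_x .
$$

*Proof.* Let $S$ be the skeleton and $J(t)$ the number of steps up to time $t$. Steps occur at a rate between $1$ and $1+w$. So, up to a factor $1+w$, the integral over $[u,\tau]$ equals

$$
\mathbb E\sum_{J(u)\le a<J(\tau)}\mathbf 1_{S_a=x}.
$$

Take $u=s$. By (F1), all indices lie in $[s/2,k]$ outside an event of probability $2e^{-10L}$. By Cauchy–Schwarz, this event contributes $O(\tau e^{-5L})$. Now (3.2) and $\pi_x\ge e^{-L}$ give the upper bound.

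Take $u=2s$. By (F1) and (3.1), the sum includes every $a\in[\tau/4,\tau/2)$ outside an event of probability $2e^{-10L}$. Its expectation is therefore at least $(\tau/4-1)(\pi_x/2-2e^{-10L})$. ∎

**Lemma 3.3 (Meetings).**

(a) Two particles located at $x$ and $y$ at a stopping time share a site within the next $2\tau$ time units with conditional probability at most $2h(x,y)$.

(b) Let $\mathbf Y$ be the vector of positions of $q\le3$ particles. Let $u_0$ be fixed and let $u\in[u_0+\tau,u_0+2\tau]$ be random. For every $f\ge0$ on $V^q$,

$$
\mathbb E\big[f(\mathbf Y_u);\ \text{no two of them share a site during }[u_0,u)\big]\lesssim k^q\,\pi^{\otimes q}(f).
$$

*Proof.* (a) The particles use distinct marks until they meet. By (F1) and (F2), the probability is at most $h(x,y)+2e^{-10L}$. The error is absorbed because $h(x,y)\ge\beta/4$ by (3.2).

(b) Outside an event of probability $2qe^{-10L}$, each particle makes between $s/2$ and $k$ steps in $(u_0,u]$. Use (F2), sum over the possible step numbers, and apply (3.2). This gives $(2k)^q\pi^{\otimes q}(f)$. The exceptional event is absorbed because $\max f\le e^{qL}\pi^{\otimes q}(f)$. ∎

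### 3.2 A comparison principle

A *marker* $X$ follows the hop marks at its site and ignores chip marks. It thus tracks one pile, which may become empty.

We realize the pair $(\eta,X)$ in a different way, with the same generator. Let $X$ be a rate one $p$-walk independent of all marks. Whenever $X$ jumps, it carries the pile at its site. In exchange, $\eta$ ignores the hop marks at the site of $X$. Facts (F1) and (F2) also apply to $X$, which never shares a mark with a walker.

Fix $(\eta_0,X_0)$, and let $F:=M-\eta_0(X_0)$ be the mass outside the marked pile. We start two further systems from $\eta_0$ with the marked pile removed.

- The *free system* $\overline\eta$ follows all marks. It is independent of $X$.
- The *killed system* $\underline\eta$ follows all marks, but a particle is deleted as soon as it shares a site with $X$.

Let $D_t$ be the number of particles deleted by time $t$. Let $N_t$ be the number of chip marks at the site of $X$ up to time $t$; this is a Poisson process of rate $w$. Finally, set

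$$
\xi_t(x):=\big(\eta_t(x)-\underline\eta_t(x)\big)\mathbf 1_{x\ne X_t},\qquad |\xi_t|:=\sum_x\xi_t(x).
$$

**Proposition 3.4.** We have $\underline\eta\le\overline\eta$ and $\underline\eta\le\eta$ at all times.

The difference $\overline\eta-\underline\eta$ consists of the deleted particles, which continue as walkers. The particles of $\xi$ are born by chipping off the marked pile, move as walkers, and die when they meet $X$. Moreover,

$$
\eta_t(X_t)=\eta_0(X_0)+D_t-|\xi_t|,\qquad |\xi_t|\le N_t .\tag{3.3}
$$

*Proof.* Apply the same mark at $x$ to two configurations $\zeta\le\zeta'$. A hop mark moves all particles of $\zeta'-\zeta$ at $x$. A chip mark moves one of them if $\zeta(x)=0<\zeta'(x)$, and none otherwise. So the order is preserved, and the particles of the difference are walkers.

Since $\underline\eta$ vanishes at the site of $X$, moving mass out of that site in the larger system also preserves the order. So does deleting particles from $\underline\eta$. This proves both inequalities and the description of the differences.

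Finally, the mass of $\eta_t$ outside the marked pile is $F-D_t+|\xi_t|$, and each birth in $\xi$ uses a mark counted by $N$. This gives (3.3). ∎

### 3.3 Capture and escape

**Proposition 3.5 (Capture).** For every initial state,

$$
\mathbb E[D_\tau-D_s]\lesssim\beta\tau F,\qquad \mathbb E[D_\tau]\gtrsim\beta\tau F .
$$

*Proof.* Let $c_x$ be the expected number of particles deleted at $x$ during $(s,\tau]$. A deletion occurs when particles jump onto the marker or the marker jumps onto them. Since $\underline\eta\le\overline\eta$, mass is deleted at $x$ at a rate of at most

$$
(1+w)\mathbf 1_{X_t=x}\sum_y\overline\eta_t(y)p(y,x)+p(X_t,x)\,\overline\eta_t(x).
$$

Here $X$ and $\overline\eta$ are independent. Apply (3.2) to $X$, and Lemma 3.2 to each of the $F$ particles of $\overline\eta$. This gives

$$
c_x\lesssim\tau F\pi_x^2 .\tag{3.4}
$$

Summing over $x$ proves the first claim.

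For the second claim, consider

$$
Z:=\int_{2s}^\tau\overline\eta_t(X_t)\,dt .
$$

Independence, (3.2) and Lemma 3.2 give $\mathbb E[Z]\gtrsim\beta\tau F$. Since $\underline\eta_t(X_t)=0$, the variable $Z$ is the total time that deleted particles spend with the marker during $[2s,\tau]$.

Consider one particle, deleted at site $x$ at time $u$, and condition on the past up to $u$. The marker steps at rate $1$. So the expected contribution of this particle to $Z$ equals the expected number of steps that the marker makes in $[2s,\tau]$ while the two are together. Each such step gives a different intersection of their skeletons after time $u$.

By (F1) and (F2), this expectation is at most $h(x,x)+1\le2h(x,x)$. The added $1$ covers the exceptional event in (F1), which contributes $O(\tau e^{-5L})$.

If $u\le s$, we can do better. Outside an exceptional event of the same size, the marker makes at least $s/2$ steps between times $u$ and $2s$. By (3.2), the expected contribution is then at most $2(k+1)^2\pi^*+1\le2$.

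Sum over the deleted particles, and use Cauchy–Schwarz, (3.4) and Lemma 3.1:

$$
\begin{aligned}
\beta\tau F&\lesssim\mathbb E[D_s]+\sum_xc_xh(x,x)\\
&\le\mathbb E[D_\tau]+\mathbb E[D_\tau]^{1/2}\Big(\sum_xc_xh(x,x)^2\Big)^{1/2}\\
&\lesssim\mathbb E[D_\tau]+\big(\beta\tau F\,\mathbb E[D_\tau]\big)^{1/2}.
\end{aligned}
$$

This implies $\mathbb E[D_\tau]\gtrsim\beta\tau F$. ∎

**Proposition 3.6 (Escape).** If $\eta_0(X_0)\ge2k$, then $\mathbb E|\xi_\tau|\ge\kappa\tau$.

*Proof.* Let $S$ and $S'$ be independent $p$-chains started at $x$, and let $\sigma(x)$ be the probability that both of the following hold:

1. $S_a\ne S'_1$ for $0\le a\le R$;
2. $S_a\ne S'_b$ for $R\le a\le k$ and $0\le b\le k$.

We first show that

$$
\sum_x\pi_x\sigma(x)\ge g/2 .\tag{3.5}
$$

Choose $x$ with law $\pi$. By reversibility, $(\dots,S'_2,S'_1,S_0,S_1,\dots)$ is a stationary $p$-chain. Condition 1 says that this chain does not return to $S'_1$ within $R+1$ steps.

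Let $H$ be the return time to $y$ of a chain started at $y$, and put $\theta:=1-\pi^*$. The renewal identity gives

$$
\frac1{1-\mathbb E[\theta^H]}=\sum_{a\ge0}\theta^ap^a(y,y)\le1+G(y,y).
$$

Also $1-\mathbb E[\theta^H]\le\mathbb P(H>R+1)+(R+1)\pi^*$. By Jensen's inequality and Assumption 2.1, condition 1 therefore has probability at least $g-(R+1)\pi^*$.

For condition 2, stationarity gives $\mathbb P(S_a=S'_b)=\sum_y\pi_yp^{a+b}(y,y)$. For an eigenvalue $\lambda\in[0,1)$,

$$
\sum_{a\ge R,\ b\ge0}\lambda^{a+b}=\frac{\lambda^R}{(1-\lambda)^2}\le\frac1{R(1-\lambda)^3}.
$$

So condition 2 fails with probability at most $(k+1)^2\beta+\Gamma/R$. Since $\Gamma/R\le g/8$, this proves (3.5) for small $\varepsilon$.

Now suppose that a chip mark occurs at the nonempty marked pile, at site $x$. By (F2) we may take $S$ as the subsequent skeleton of the marker, and $S'$ as that of the chipped particle, with $S'_1$ the target of the mark.

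Given the skeletons, the marker makes $R$ steps before the next mark at $S'_1$ with probability $(2+w)^{-R}$. If this happens, conditions 1 and 2 hold, and neither step count exceeds $k$, then the particle is still in $\xi$ at time $\tau$. Whatever the past, its survival probability is thus at least $(2+w)^{-R}\sigma(x)-2e^{-10L}$.

The marked pile stays nonempty up to time $\tau$ unless $N_\tau>k$, which has probability at most $e^{-10L}$. Count the particles born during $(s,\tau]$, and use (3.2) and (3.5):

$$
\mathbb E|\xi_\tau|\ge w(\tau-s)\Big(\frac g4(2+w)^{-R}-3e^{-10L}\Big)\ge\kappa\tau .\qquad∎
$$

## 4 Estimates for the stationary law

### 4.1 The condensed phase

**Proposition 4.1.** For every $M$, we have $\mathbb E_M[M-\eta^*]\lesssim1/\beta$.

*Proof.* Start the finite Markov chain $(\eta,X)$ from a stationary law. Its first marginal is $\nu_M$. By (3.3) and Proposition 3.5,

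$$
\beta\tau\,\mathbb E[F]\lesssim\mathbb E[D_\tau]=\mathbb E|\xi_\tau|\le w\tau .
$$

Since $M-\eta_0^*\le F$, the claim follows. ∎

### 4.2 The fluid phase

When $\beta M$ is small, the estimates of Section 3.3 make large piles shrink on average. We must also rule out the sudden formation of a large pile from many small ones, for instance at a vertex of high degree. The next lemma does this.

Run the labelled system on $[-2\tau,\tau]$, starting from $\nu_M$. Let $T$ be the number of ordered triples of particles that occupy three different sites at time $0$ and one common site at time $\tau$.

A *separation* of a particle $i$ occurs when another particle ceases to share its site; we count one separation for each such particle. Suppose that the pile of $i$ has size $m$. A chip mark there selects another particle with probability $(m-1)/m$, causing at most one separation of $i$. It selects $i$ with probability $1/m$, causing at most $m-1$. Hence

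$$
\text{the number of separations of }i\text{ has a compensator with rate at most }2w.\tag{4.1}
$$

**Lemma 4.2.** If $\beta M\le1$, then $\mathbb E[T]\lesssim\Theta^5M(1+M\pi^*)$.

*Proof.* Call a pair of particles *recent* if they share a site at some time in $[-\tau,0]$. Call it *fresh* if they share no site during $[-2\tau,0]$. Every triple counted by $T$ falls into at least one of three cases.

*Case 1: none of its pairs is recent.* Let $u\in(0,\tau]$ be the first time after $0$ at which two of the particles meet. Say they meet at $x$ while the third is at $y$. The third must meet each of them by time $\tau$. By Lemma 3.3(a) at time $u$, Lemma 3.3(b) with $u_0=-\tau$, and Lemma 3.1, the probability of this case for a given triple is

$$
\lesssim k^3\sum_{x,y}\pi_x^2\pi_yh(x,y)\lesssim k^5\beta\pi^* .
$$

This case contributes $O(k^5M^3\beta\pi^*)$.

*Case 2: at least two of its pairs are not fresh.* Both pairs separate during $[-2\tau,0]$, since all three particles are apart at time $0$. If they separate simultaneously, their common particle has chipped off a pile containing the other two, and those two must separate later.

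In either event, some particle of the triple separates from the other two at two different times. Applying (4.1) twice, the expected number of such pairs of separations is at most $(4w\tau)^2$ per particle. This case contributes $O(\tau^2M)$.

*Case 3: one pair $\{i,j\}$ is recent and the other two pairs are fresh.* Let $l$ be the third particle. Then $i$ has a separation at some time $u\in[-\tau,0]$, it has not met $l$ during $[-2\tau,u]$, and it meets $l$ by time $\tau$.

Fix $i$ and $l$, with positions $Y^i$ and $Y^l$, and put $\widetilde h(x,y):=h(x,y)+\sum_{x'}p(x,x')h(x',y)$. Apply Lemma 3.3(a) just after each separation of $i$, and distinguish the two possibilities that led to (4.1). The expected number of admissible $j$ is then at most

$$
2w\int_{-\tau}^0\mathbb E\big[\widetilde h(Y^i_u,Y^l_u);\ i\text{ and }l\text{ have not met during }[-2\tau,u)\big]\,du .
$$

By Lemmas 3.3(b) and 3.1, this is $O(\tau k^4\beta)$. This case contributes $O(\tau k^4M^2\beta)$.

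Adding the three contributions and using $\beta M\le1$ proves the lemma. ∎

**Proposition 4.3.** There is $c\in(0,1]$, depending only on $w$ and $\Gamma$, such that for $1\le M\le c/\beta$,

$$
\mathbb E_M\sum_x\eta(x)^2\lesssim\Theta^4M(1+M\pi^*).
$$

In particular, $\mathbb E_M[\eta^*]\lesssim\Theta^2M^{3/4}$.

*Proof.* We use the stationarity of $\sum_y\eta(y)^3$. Write $m_x:=\eta_0(x)$, and let $X^x$ be the marker started at $x$ at time $0$. Set

$$
\mathcal H:=\{x:m_x\ge2k\},\qquad Q:=\mathbb E\sum_{x\in\mathcal H}m_x^2,
$$

and

$$
\Delta_t:=\mathbb E\sum_{x\in\mathcal H}m_x^2\big(\eta_t(X^x_t)-m_x\big).
$$

For a given $t\le\tau$, let $r_{xy}$ be the number of particles that are at $x$ at time $0$ and at $y$ at time $t$. Expanding $\eta_t(y)=\sum_xr_{xy}$ gives

$$
\sum_y\eta_t(y)^3=\sum_{x,y}\Big[r_{xy}^3+3r_{xy}^2\big(\eta_t(y)-r_{xy}\big)\Big]+T_t .\tag{4.2}
$$

Here $T_t\ge0$ counts triples with three different initial sites, so $T_\tau=T$.

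Let $N^x_t$ be the number of chip marks along $X^x$ up to time $t$. A particle can leave the marker only by chipping. So at most $N^x_t$ of the particles from $x$ are away from $X^x_t$.

The event $\max_xN^x_\tau>k$ has probability at most $e^{-9L}$. The sums in (4.2) and in $\Delta_t$ are bounded in absolute value by $M^3\le e^{3L}$. In estimating them we may therefore assume that all $N^x_\tau\le k$, at the cost of an error $O(1)$.

*Step 1: a lower bound on $\Delta_\tau$.* Take $t=\tau$. First consider a term of (4.2) with $x\in\mathcal H$ and $y=X^x_\tau$. It equals $\phi(r_{xy})$, where $\phi(v):=3v^2\eta_\tau(y)-2v^3$. Since $\eta_\tau(y)\ge r_{xy}\ge m_x-k$, we have $\phi'(v)=6v(\eta_\tau(y)-v)\ge-6km_x$ on $[r_{xy},m_x]$. Thus

$$
\phi(r_{xy})\le m_x^3+3m_x^2\big(\eta_\tau(X^x_\tau)-m_x\big)+6k^2m_x .
$$

Every other term has $r_{xy}\le2k$. These terms add up to at most

$$
4k^2M+6k\sum_{x,y}r_{xy}\big(\eta_\tau(y)-r_{xy}\big).
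$$

The last sum counts the ordered pairs that are apart at time $0$ and together at time $\tau$. By stationarity, its expectation equals that of the number of ordered pairs together at time $0$ and apart at time $\tau$. By (4.1), this is at most $2w\tau M$.

Take expectations in (4.2), and use stationarity and Lemma 4.2. We obtain

$$
-\Delta_\tau\lesssim\Theta^5M(1+M\pi^*).\tag{4.3}
$$

*Step 2: the gain up to time $s$.* Take $t=s$. All terms of (4.2) are nonnegative, and we keep only those with $x\in\mathcal H$ and $y=X^x_s$. For these terms,

$$
r_{xy}^3\ge m_x^3-3m_x^2N^x_s,\qquad m_x/2\le r_{xy}\le m_x .
$$

Each of them is therefore at least

$$
m_x^3-3m_x^2N^x_s+\tfrac34m_x^2\big(\eta_s(X^x_s)-m_x\big).
$$

We have $\mathbb E[N^x_s\mid\eta_0]=ws$ and $\sum_{x\notin\mathcal H}m_x^3\le4k^2M$. Stationarity now gives

$$
\Delta_s\le4wsQ+O(\Theta^2M).\tag{4.4}
$$

*Step 3: the gain between times $s$ and $\tau$.* For $x\in\mathcal H$, combine (3.3) with Propositions 3.5 and 3.6. For some $C_1=C_1(w,\Gamma)$,

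$$
\mathbb E\big[\eta_\tau(X^x_\tau)-\eta_s(X^x_s)\,\big|\,\eta_0\big]\le C_1\beta M\tau-\kappa\tau+ws .
$$

Together with (4.4), this yields

$$
\Delta_\tau\le(5ws+C_1\beta M\tau-\kappa\tau)\,Q+O(\Theta^2M).
$$

By (3.1), $5ws\le\kappa\tau/4$. Choose $c:=\min\{1,\kappa/(4C_1)\}$. Then $\Delta_\tau\le-\kappa\tau Q/2+O(\Theta^2M)$, and (4.3) gives

$$
Q\lesssim\Theta^4M(1+M\pi^*).
$$

The sites outside $\mathcal H$ contribute at most $2kM$ to $\sum_xm_x^2$, which proves the first claim. The second follows from $(\eta^*)^2\le\sum_x\eta(x)^2$ and $M\pi^*\le M\sqr\beta\le\sqrt M$. ∎

**Corollary 4.4.** Part 3 of Theorem 2.4 holds.

*Proof.* Marks preserve the order of configurations, so $\nu_M$ is stochastically increasing in $M$, as noted in [RCG18]. The function

$$
\sum_x\eta(x)-\eta^*=\min_y\sum_{x\ne y}\eta(x)
$$

is increasing. Hence $\mathbb E_M[M-\eta^*]\ge\mathbb E_{M_0}[M_0-\eta^*]$, and Proposition 4.3 applies to the right-hand side. ∎

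### 4.3 Random networks

We use two published results. In both, "with high probability" means with probability tending to one as $n\to\infty$.

**(R1)** [GMS03] If all degrees are at least $3$ and their sum is $O(n)$, then with high probability the configuration multigraph has conductance bounded below by a positive constant.

**(R2)** [BKW14] For $\lambda>1$ there is $\alpha>0$ such that, with high probability, the giant component $(V,E)$ of $G(n,\lambda/n)$ has an induced subgraph $\mathcal B$ with the following properties. Let $\mathcal D_i$ be the components of its complement, and let $b_i$ be the number of edges with an endpoint in $\mathcal D_i$. Then:

- $\mathcal B$ has conductance at least $\alpha$;
- $\#\{i:b_i\ge u\}\le|E|e^{-\alpha u}$ for $u\ge1$;
- each vertex of $\mathcal B$ is adjacent to at most $1/\alpha$ of the $\mathcal D_i$.

*Proof of Theorem 2.5.* For simple random walk, $\pi_x=d_x/\sum_yd_y$. Constants may now depend on the family of graphs.

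*(SF).* We have $\sum_id_i\asymp n$. By (R1) and Cheeger's inequality, $\|G\|\lesssim1$ with high probability. So Assumption 2.1 holds by Example 2.3, and $\Theta\lesssim\log n$. Since $\pi^*\lesssim n^{1/(\gamma-1)-1}$, Assumption 2.2 holds for large $n$. Finally,

$$
\beta\asymp n^{-2}\sum_{i=1}^n(n/i)^{2/(\gamma-1)}\asymp1/M_n .
$$

*(ER).* With high probability, $|V|\asymp|E|\asymp n$, the maximum degree is at most $\log n$, and $\sum_xd_x^4\lesssim n$. Hence $\beta\asymp1/n$. The spectral gap tends to zero for this family, so we count the small eigenvalues instead.

Let $\overline{\mathcal D}_i$ be the set of endpoints of the edges counted by $b_i$, and let $\mathcal E_i(f)$ be the sum of $(f(x)-f(y))^2$ over these edges. Let $\mathcal E(f)$ be the same sum over all edges. Fix $u\ge1$, and consider the functions $f$ that vanish on every $\overline{\mathcal D}_i$ with $b_i\ge u$ and satisfy $\sum_{x\in\mathcal B}d_x^{\mathcal B}f(x)=0$. Here $d^{\mathcal B}$ is the degree within $\mathcal B$. By (R2), these functions form a subspace of codimension at most $1+Cne^{-\alpha u/2}$.

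For such $f$, Cheeger's inequality gives $\sum_{x\in\mathcal B}d^{\mathcal B}_xf(x)^2\lesssim\mathcal E(f)$. If $b_i<u$, choose $v_i\in\overline{\mathcal D}_i\cap\mathcal B$. Every $x\in\overline{\mathcal D}_i$ is joined to $v_i$ by a path of at most $u$ of these edges, so

$$
f(x)^2\le2f(v_i)^2+2u\,\mathcal E_i(f).
$$

Sum this over both endpoints of each edge and then over $i$. Each vertex is chosen as $v_i$ at most $1/\alpha$ times, so

$$
\sum_xd_xf(x)^2\lesssim u^2\mathcal E(f).
$$

By the min–max principle, at most $Cne^{-\alpha u/2}$ nonzero eigenvalues of $I-p$ lie below $c'u^{-2}$, for some $c'>0$. It follows that $\|G\|\lesssim(\log n)^2$ and $\operatorname{tr}G^8\lesssim n$. Thus $\Theta\lesssim(\log n)^3$, which gives Assumption 2.2 for large $n$. Assumption 2.1 follows from

$$
\sum_x\Big(\pi_x+\frac{\pi_x^2}\beta\Big)G^4(x,x)\lesssim\frac1n\Big(\sum_xd_x^4\Big)^{1/2}\big(\operatorname{tr}G^8\big)^{1/2}\lesssim1 .
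$$

In both cases, Theorem 2.4 gives the two estimates of Theorem 2.5. If $M_n=n$, they imply $c\le\rho_c\le C$. If $M_n=o(n)$, the first implies $\eta^*/M\to1$ in probability for $M=\lfloor\rho n\rfloor$ and every $\rho>0$. ∎
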